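\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ptd}{\mathit{ptd}}
\newcommand{\PTD}{\mathit{PTD}}
\newcommand{\bp}{\mathit{bp}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\cyc}{\mathit{cyc}}
\newcommand{\E}{\mathbb{E}}

\title{Asymptotically tight bounds on the prefix transposition diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{prefix transposition} moves an initial segment of a permutation to another position. The \emph{prefix transposition diameter} is the number of such operations needed, in the worst case, to sort a permutation of $n$ elements. Dias and Meidanis conjectured in 2002 that it equals $\lceil 3n/4\rceil$ for $n\geq4$, and that the reverse permutation attains this value. The best known bounds were Labarre's lower bound $\lfloor 3n/4\rfloor$ and Nair's upper bound $n-\log_2 n$. In this paper, we show that every permutation can be sorted with $3n/4+O(n\log\log n/\log n)$ prefix transpositions, which proves the conjecture asymptotically. We also obtain a new lower bound on the prefix transposition distance, and deduce that the distance of the reverse permutation is exactly $\lceil 3n/4\rceil$ for $n\geq 4$. This raises the lower bound on the diameter to its conjectured value.
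\end{abstract}

\section{Introduction}

A \emph{prefix transposition} cuts an initial segment off a permutation and reinserts it further to the right. We consider the problem of sorting a permutation $\pi$ of $\{1,2,\ldots,n\}$ with as few of these operations as possible. The number required is the \emph{prefix transposition distance} $\ptd(\pi)$, and its maximum over all $\pi$ is the \emph{prefix transposition diameter} $\PTD(n)$.

Such questions arise in two fields. In genome rearrangements~\cite{fertin}, permutations stand for gene orders, and prefix transpositions are a restricted form of the transpositions of Bafna and Pevzner~\cite{bafna}. In interconnection network design~\cite{lak}, operations on prefixes generate Cayley graphs such as the star graph~\cite{akers}, whose diameter measures the worst communication delay.

Dias and Meidanis~\cite{dias} introduced the problem and showed that $n/2\leq \PTD(n)\leq n-1$. They conjectured that for $n\geq4$, both the diameter and the distance of the reverse permutation equal $n-\lfloor n/4\rfloor=\lceil 3n/4\rceil$. Fortuna and Meidanis~\cite{fortuna} proved that this many operations suffice for the reverse permutation. The lower bound on the diameter was raised to $2n/3$ by Chitturi and Sudborough~\cite{cs}, and then to $\lfloor 3n/4\rfloor$ by Labarre~\cite{labarre}, using other permutations. The upper bound has moved much less. Chitturi and Sudborough obtained $n-\log_8n$ and later $n-\log_{9/2}n$~\cite{cs}. This was improved to $n-\log_{7/2}n$ by Chitturi~\cite{chitturi}, to $n-\log_3n$ by Nair, Sundaravaradhan and Chitturi~\cite{nsc}, and to $n-\log_2n$ by Nair~\cite{nair}. To our knowledge, no upper bound of the form $(1-\varepsilon)n$ was known.

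In this paper, we prove that for $n\geq 4$,
\[
\left\lceil\frac{3n}{4}\right\rceil\ \leq\ \PTD(n)\ \leq\ \frac{3n}{4}+O\!\left(\frac{n\log\log n}{\log n}\right).
\]
Our starting point comes from Labarre~\cite{labarre}, who encodes permutations as cycles and splits each prefix transposition into two prefix exchanges in order to obtain lower bounds, and who asks for a comparable way of obtaining upper bounds. We view a permutation as a linked list, which is sorted by moving its pointers around. We first present a general technique for carrying out prescribed pointer moves at a rate of almost two per prefix transposition, provided that the pointers involved appear in random order. We then show that any permutation can be sorted with about $3n/2$ pointer moves, and that the required randomness can be bought with $o(n)$ operations. Finally, we strengthen a lower bound of Chitturi and Sudborough, and thereby settle the conjecture on the reverse permutation. The exact upper bound $\PTD(n)\leq\lceil 3n/4\rceil$ remains open.

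\section{Notation and definitions}

\subsection{Permutations and full cycles}

Let $V=\{0,1,\ldots,n\}$, with addition modulo $n+1$. Permutations are composed from right to left, and logarithms are natural unless a base is shown. For permutations $u$ and $v$ of $V$, we write $\cyc(u)$ for the number of cycles of $u$, and $H(u,v)$ for the number of $x\in V$ with $u(x)\neq v(x)$. Note that $H(u\sigma,v\sigma)=H(u,v)$ for every permutation $\sigma$.

\begin{definition}
A \emph{full cycle} is a permutation $u$ of $V$ with $\cyc(u)=1$. Its \emph{list} is $\langle u(0)\ u^2(0)\ \cdots\ u^n(0)\rangle$. The \emph{distance} $d(u,v)$ between two full cycles is the least number of prefix transpositions that turn the list of $u$ into that of $v$.
\end{definition}

Given the permutation $\pi$ to sort, we set $\alpha=(0,\pi_1,\ldots,\pi_n)$ and $\beta=(0,1,\ldots,n)$, so that $\ptd(\pi)=d(\alpha,\beta)$. We let $\bp(\pi)$ denote the number of \emph{breakpoints}, that is, of $x\neq0$ with $\alpha(x)\neq x+1$.

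For $Z\subseteq V$, the permutation $u|_Z$ \emph{induced} by $u$ maps $z\in Z$ to the first of $u(z),u^2(z),\ldots$ that lies in $Z$. If $\sigma$ fixes every element outside $Z$, then $(u\sigma)|_Z=u|_Z\,\sigma$.

\subsection{Slots, pointers and touches}

We say that \emph{slot} $x$ holds \emph{pointer} $u(x)$, and we draw this as an arc $x\to u(x)$.

\begin{definition}
\emph{Touching} a slot $x\neq0$ exchanges the pointers held by slots $0$ and $x$; in other words, it replaces $u$ with $u\circ(0,x)$. A sequence of an even number of touches, applied to a full cycle, is \emph{legal} if no permutation it produces has more than two cycles.
\end{definition}

Touching $x$ in a full cycle detaches the initial segment of the list that ends with $x$, and closes it into a cycle. A second touch, at $y$, restores a full cycle if $y$ lies on this \emph{detached cycle}, and creates a third cycle otherwise. If the list is $ABC$, where $A$ ends with $y$ and $B$ ends with $x$, then the result is $BAC$. For instance, touching $4$ and then $5$ turns $\langle 3\ 5\ 1\ 4\ 2\rangle$ into $\langle 1\ 4\ 3\ 5\ 2\rangle$. We will use the following consequences freely:
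\begin{enumerate}
\item $d(u,v)$ is half the length of a shortest legal sequence leading from $u$ to $v$, and the reverse of a legal sequence is legal;
\item in a legal sequence, a cycle avoiding $0$ exists exactly after an odd number of touches, and it contains both the slot just touched and the slot touched next.
\end{enumerate}

Our first lemma is essentially the upper bound of Dias and Meidanis~\cite{dias}.

\begin{lemma}\label{lem:hamming}
For all full cycles $u$ and $v$, we have $d(u,v)\leq H(u,v)$.
\end{lemma}
\begin{proof}
Assume $u\neq v$. Let $z$ be the first element of the longest common suffix of the two lists, or $0$ if that suffix is empty. Then $y=v^{-1}(z)$ precedes $x=u^{-1}(z)$ in the list of $u$, and $u$ and $v$ disagree at both slots. Touching $x$ and then $y$ gives pointer $z$ to $y$, and so decreases the number of nonzero slots at which they disagree.
\end{proof}

\begin{lemma}\label{lem:decreasing}
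If $r$ is odd and $y_r,y_{r-1},\ldots,y_1$ appear in this order in the list, then the sequence of touches $y_1,y_2,\ldots,y_r,y_1$ is legal.
\end{lemma}
\begin{proof}
The case $r=1$ is trivial. Otherwise, touching $y_1,y_2$ is legal and yields the order $y_1,y_r,\ldots,y_3$. Touching $y_3,y_4$ is then legal and yields the order $y_1,y_r,\ldots,y_5$, and so on. In the end $y_1$ precedes $y_r$, so the last two touches are legal as well.
\end{proof}

\section{A general upper bounding technique}

\subsection{Chains}

We will move pointers along sequences of slots.

\begin{definition}
A \emph{chain} of length $\ell$ is a sequence $c=(x_1,\ldots,x_\ell)$ of distinct slots. \emph{Performing} $c$ passes the pointer of $x_i$ to $x_{i+1}$ for each $i<\ell$, and that of $x_\ell$ to $x_1$. This replaces $u$ with $u\sigma_c$, where $\sigma_c$ is the cycle $(x_\ell,\ldots,x_1)$.
\end{definition}

If $c$ avoids $0$, then the touches $x_1,\ldots,x_\ell,x_1$ perform $c$, and we may equally start from any other slot and go round $c$ cyclically. The difficulty is that these sequences are seldom legal. In our application, two consecutive slots of a chain will sometimes be tied to each other in the list, which the following definition allows for.

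\begin{definition}
A \emph{shape} for $c$ is a partition of $\{1,\ldots,\ell\}$ into singletons and pairs $\{i,i+1\}$. Given a full cycle, the \emph{site} of a singleton $\{i\}$ is the \emph{single slot} $x_i$. The site of a pair $\{i,i+1\}$ is the segment of the list from $x_{i+1}$ to $x_i$, provided that $x_{i+1}$ comes first. The \emph{head} of a site is its first element, and its \emph{tail} is the rest. A family of chains avoiding $0$, each with a shape, is \emph{laid out} in the full cycle if all the sites exist and are pairwise disjoint.
\end{definition}

We write $\bar c$ for the chain formed by the single slots of $c$. The next lemma shows that pairs have little effect.

\begin{lemma}\label{lem:pairs}
Let $\mathcal C$ be laid out in $u$, assume that each of its chains has a single slot, and let $Z$ be the set of elements of $V$ that lie in no tail. Then $u\prod_{c\in\mathcal C}\sigma_c$ and $u\prod_{c\in\mathcal C}\sigma_{\bar c}$ have the same number of cycles and induce the same permutation on $Z$.
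\end{lemma}
\begin{proof}
Perform each chain by touches, starting from a single slot. The two touches $x_i,x_{i+1}$ of a pair cut out the tail of its site and reinsert it right after $0$. They therefore leave the permutation induced on $Z$ unchanged. The touch of a single slot acts on that induced permutation in the same way whether or not the pairs are touched. Both kinds of step preserve the property that every cycle meets $Z$, so the number of cycles is that of the induced permutation.
\end{proof}

\subsection{Batches}

Rearranging the list so as to make one chain legal is too expensive. We now show that many parallel chains can share a single rearrangement. Fix an integer $k\geq2$.

\begin{definition}
A \emph{batch} in a full cycle is a laid out family $c^1,\ldots,c^{2L}$ with the following properties:
\begin{enumerate}
\item all chains have the same odd length $\ell\leq k$ and the same shape, and $L=rk$, where $r$ is the (odd) number of singletons of that shape;
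\item there are disjoint segments $I_J$ of the list, one for each part $J$ of the shape, such that $I_J$ contains the $J$-sites of $c^1,\ldots,c^{2L}$ in this order.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:batch}
If $c^1,\ldots,c^{2L}$ is a batch in $u$, then $u'=u\prod_t\sigma_{c^t}$ is a full cycle, and $d(u,u')\leq 2L(\ell/2+5)$.
\end{lemma}
\begin{proof}
Let $y_1^t,\ldots,y_r^t$ be the single slots of $c^t$, in the order of the chain, and let $I_1,\ldots,I_r$ be the corresponding segments. Subscripts are taken modulo $r$.

By Lemma~\ref{lem:pairs}, we may ignore the pairs when proving that $u'$ is a full cycle. Slot $y_i^t$ then points to $u(y_{i-1}^t)$. A walk that enters $I_i$ therefore meets $y_i^1,y_{i-1}^2,y_{i-2}^3,\ldots$, and since $r$ divides $2L$, it leaves through the end of $I_i$. These $r$ walks cover $I_1\cup\cdots\cup I_r$, so $u'$ is a full cycle.

To bound the distance, cut each $I_J$ into two halves, between the sites of $c^L$ and $c^{L+1}$. Let $A_i$ consist of the first halves of the segments of those pairs that lie cyclically between the $i$-th singleton and the next one, followed by the first half of $I_i$. Define $B_i$ in the same way from the second halves. Let $v$ be the full cycle whose list starts with
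\begin{equation}\label{eq:layout}
A_r\,B_{s-r}\ A_{r-1}\,B_{s-r+1}\ \cdots\ A_1\,B_{s-1}
\end{equation}
for $s=0$, and continues with the remaining elements in their original order. Then $H(u,v)\leq 3\ell+1\leq4\ell$. Starting from $v$, we perform $c^t$ and then $c^{L+t}$, for $t=L,L-1,\ldots,1$.

Let us first ignore the pairs. We claim that before step $t$, the single slots of the chains not yet performed appear in the order~\eqref{eq:layout}, with $s=L-t$. Assume this, and consider the permutation induced on these slots and $0$. The last of these slots in $A_i$ and in $B_i$ are $a_i=y_i^t$ and $b_i=y_i^{L+t}$, respectively. Performing $\bar c^{\,t}$ makes $a_i$ point to the start of $B_{s+1-i}$. Performing $\bar c^{\,L+t}$ then gives $b_{s+1-i}$ the former pointer of $b_{s-i}$, which is the start of $A_{i-1}$ for $2\leq i\leq r$, and $0$ for $i=1$. We obtain a full cycle with the order~\eqref{eq:layout} for $s+1$, which proves the claim.

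Both halves of this step can be done legally. Before the step, $a_r,\ldots,a_1$ appear in this order, so $a_1,\ldots,a_r,a_1$ is legal by Lemma~\ref{lem:decreasing}. After the step, $b_{s+1},b_{s+2},\ldots,b_{s+r}=b_s$ appear in this order, so $b_s,b_{s-1},\ldots,b_{s+1},b_s$ is legal from there. Its reverse is therefore legal, and it performs $\bar c^{\,L+t}$.

We now put the pairs back. After the first touch of each single slot $z$, we touch the slots of the pairs that follow $z$ in its chain. By the proof of Lemma~\ref{lem:pairs}, we only need to count cycles between the two touches $x_i,x_{i+1}$ of a pair. If there is one cycle before $x_i$ is touched, there are two afterwards. If there are two, then the detached one contains $z$. It also contains $x_i$, because the site of the pair precedes $z$ within the same $A_j$ or $B_j$, and the single slots between them have not been touched yet. Touching $x_i$ then leaves one cycle.

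Hence $2L(\ell+1)$ touches lead legally from $v$ to $v'=v\prod_t\sigma_{c^t}$. Since $H(v',u')=H(v,u)$, Lemma~\ref{lem:hamming} gives $d(u,u')\leq L(\ell+1)+8\ell$, and the result follows from $\ell\leq L$.
\end{proof}

\subsection{Scattered families}

It remains to find batches. This is easy when the sites come in random order.

\begin{definition}
A \emph{path system} $P$ is a partition of $V$ into directed paths, and a \emph{completion} of $P$ is a full cycle that contains all arcs of $P$. A family of disjoint chains is \emph{scattered} over $P$ if every path contains either at most one slot of the family, or exactly two, which are then slots $x_{i+1}$ and $x_i$ of the same chain, in this order along the path.
\end{definition}

\begin{theorem}\label{thm:scattered}
Let $\mathcal C$ be a family of $m$ chains, of length at most $k$ and total length $h$, scattered over $P$, and let $\sigma=\prod_{c\in\mathcal C}\sigma_c$. If $u$ is a uniformly random completion of $P$, then there is a full cycle $u'$, depending on $u$, such that
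\[
\E\big[d(u,u')+H(u',u\sigma)\big]\leq \frac h2+8m+k^{O(k)}.
\]
\end{theorem}
\begin{proof}
Remove from $\mathcal C$ the chain that meets the path containing $0$, if there is one, and delete the last slot of each chain of even length. This changes $\sigma$ in at most $k+2m$ places. Give each chain the shape whose pairs correspond to slots sharing a path. The family is now laid out in $u$, and its sites appear in uniformly random order.

For $S\subseteq\mathcal C$, let $u_S=u\prod_{c\in S}\sigma_c$. If $u_S$ is a full cycle, then $\mathcal C\setminus S$ is laid out in it, and we call $S$ \emph{stuck} if $\mathcal C\setminus S$ contains no batch in $u_S$. Let $Z$ consist of $0$ and the heads of all sites. By Lemma~\ref{lem:pairs}, we have $u_S|_Z=u|_Z\prod_{c\in S}\sigma_{\bar c}$, which is an injective function of the uniformly random cycle $u|_Z$. Therefore, the probability that a given $S$ is stuck is at most the probability that $\mathcal C\setminus S$ contains no batch when its sites are ordered uniformly at random.

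We generate such an order by giving the sites independent uniform labels in $[0,1)$. Let $M=36k^4$. The \emph{type} of a chain consists of its shape and of the first two digits, in base $M$, of the label of each of its sites. There are at most $X=2^{k+1}M^{2k}$ types. Fix a shape with $q$ parts, of which $r$ are singletons, and fix $q$ distinct first digits. The $M^q$ vectors of second digits lie on at most $qM^{q-1}$ lines of direction $(1,\ldots,1)$. Any $2rk$ chains that occupy distinct points of one such line form a batch. So if there is no batch, then for each shape, the proportion of its types that occur is at most
\[
\frac{k^2}{2M}+\frac{2k^2\cdot k}{M}\leq\frac1{12k},
\]
where the first term accounts for types with a repeated first digit. There are at most $2^X$ sets of types. Hence a given $S$ with $|\mathcal C\setminus S|=j$ is stuck with probability at most $2^X(12k)^{-j}$.

Let $j_0=\lceil m/k\rceil+X$. For $j\geq j_0$ we have $\binom mj\leq(\mathrm ek)^j$. The probability that some $S$ with $|\mathcal C\setminus S|\geq j_0$ is stuck is therefore at most
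\[
2^X\sum_{j\geq j_0}4^{-j}\leq 4^{-m/k}.
\]
In that event we take $u'=u$, which contributes at most $km\,4^{-m/k}\leq k^2$ to the expectation. Otherwise, we start from $S=\emptyset$ and perform batches using Lemma~\ref{lem:batch} until fewer than $j_0$ chains remain. The resulting full cycle $u'$ satisfies $d(u,u')\leq h/2+5m$ and $H(u',u\sigma)\leq (m+kX)+(k+2m)$. Since $X=k^{O(k)}$, the proof is complete.
\end{proof}

\section{An asymptotically tight upper bound on the diameter}

This section is devoted to the proof of our main result.

\begin{theorem}\label{thm:main}
Every permutation $\pi$ with $\bp(\pi)=b\geq3$ satisfies
\[
\ptd(\pi)\leq\frac{3b}{4}+O\!\left(\frac{b\log\log b}{\log b}\right),
\]
where the implied constant is absolute. In particular, $\PTD(n)\leq 3n/4+O(n\log\log n/\log n)$.
\end{theorem}

We may treat each maximal segment $x,x+1,x+2,\ldots$ of $\pi$ as one element, and ignore the last segment if it ends with $n$. We can thus assume that $b=n$, and that $n$ is large. We set
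\[
D=\left\lfloor\frac{\log n}{100}\right\rfloor\quad\mbox{and}\quad k=\left\lfloor\frac{\varepsilon\log n}{\log\log n}\right\rfloor,
\]
where the constant $\varepsilon>0$ is small enough for the term $k^{O(k)}$ in Theorem~\ref{thm:scattered} to be at most $\sqrt n$. Note that $2\leq k\leq D$. The pointer initially held by slot $x$ must end up in slot $\varphi(x)=\alpha(x)-1$, and $\varphi(x)\neq x$ for all $x\neq0$.

\subsection{Scheduling the pointers}

We will move pointers in $D$ \emph{stages}, slot $x$ receiving its final pointer $x+1$ at stage $\tau(x)$. Let $\nu(s,t)$ be the number of slots $x$ with $\tau(x)=s$ and $\tau(\varphi(x))=t$.

\begin{lemma}\label{lem:tau}
There is a map $\tau:V\to\{1,\ldots,D\}$ such that:
\begin{enumerate}
\item $\{0,1,\ldots,n\}$ splits into $O(n/D)$ intervals, called \emph{runs}, on each of which $\tau$ is strictly monotone;
\item $\sum_s\nu(s,s)+\sum_{s<t}|\nu(s,t)-\nu(t,s)|=O(n/D)$.
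\end{enumerate}
\end{lemma}
\begin{proof}
Cut $\{0,1,\ldots,n\}$ into intervals of length $D$, the last of which may be shorter. For each interval, independently and uniformly choose a sign $\eta$ and a residue $\theta$ modulo $D$, and let $\tau(x)\equiv\eta x+\theta\pmod D$ on it. Each interval consists of at most two runs.

For $x\neq y$, the pairs $(\tau(x),\tau(y))$ and $(\tau(y),\tau(x))$ have the same distribution. If $x$ and $y$ lie in different intervals, this holds because $\tau(x)$ and $\tau(y)$ are independent and uniform. Otherwise, it follows from the substitution $(\eta,\theta)\mapsto(-\eta,\theta+\eta(x+y))$. In both cases, $\tau(x)=\tau(y)$ has probability at most $1/D$. Hence $\E\sum_s\nu(s,s)=O(n/D)$ and $\E\,\nu(s,t)=\E\,\nu(t,s)$.

Changing the choices for one interval changes $\nu(s,t)$ by at most $2D$. By the Efron--Stein inequality~\cite{blm}, a function of $p$ independent variables that changes by at most $\delta$ with any one of them has variance at most $p\delta^2/2$. So $\nu(s,t)$ has variance $O(nD)$, and the second sum has expectation $O(D^2\sqrt{nD})=O(n/D)$. Some outcome is therefore suitable.
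\end{proof}

Fix such a map. A slot $x$ is \emph{rising} if $\tau(x)<\tau(\varphi(x))$, \emph{falling} if $\tau(x)>\tau(\varphi(x))$, and \emph{tied} otherwise. Its \emph{class} is the set $\{\tau(x),\tau(\varphi(x))\}$. A rising slot loses its pointer before that pointer is needed, whereas a falling slot has to give up its pointer before it gets a new one. We will store the pointers of rising slots in falling slots of the same class.

Let $G$ be the undirected multigraph on $V$ with an \emph{initial edge} for each arc $x\to\alpha(x)$ and a \emph{final edge} for each arc $x\to x+1$. As long as possible, pick an unmatched rising slot $z$ and an unmatched falling slot $w$ of the same class, such that $w$ and $\alpha(z)$ are at distance more than $3D$ in the current graph $G$. \emph{Match} them, and add to $G$ a \emph{storage edge} for the arc $w\to\alpha(z)$.

Degrees never exceed $6$, so a ball of radius $\delta$ has at most $6^{\delta+1}$ vertices. In the end, class $\{s,t\}$ therefore contains at most $|\nu(s,t)-\nu(t,s)|+2\cdot6^{3D+1}$ unmatched slots, which makes $O(n/D)$ in all. Moreover, considering the last storage edge added to a cycle of $G$ shows that:
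\begin{itemize}
\item[(A)] no closed trail of length at most $3D$ in $G$ uses a storage edge.
\end{itemize}

We now schedule the following \emph{transfers} of the pointer $\alpha(x)$:
\begin{enumerate}
\item if $x$ is falling, it goes from $x$ to $\varphi(x)$ at stage $\tau(\varphi(x))$, and we call this transfer \emph{direct};
\item if $x$ is rising and matched with $w$, it goes from $x$ to $w$ at stage $\tau(x)$, and from $w$ to $\varphi(x)$ at stage $\tau(\varphi(x))$.
\end{enumerate}
All other pointers are \emph{abandoned}, which means that we schedule nothing for them and do not keep track of them. We also abandon every pointer that is the first element of a run. A pointer that is not abandoned is \emph{tracked}.

Tracked pointers never collide. Indeed, slot $x$ can only hold $\alpha(x)$ until stage $\min\{\tau(x),\tau(\varphi(x))\}$, then its partner's pointer until stage $\tau(x)$ if it is falling and matched, and $x+1$ from stage $\tau(x)$ on. Only the pointers of matched rising slots are transferred twice, and at most half of all slots are of this kind. Hence \emph{there are at most $3(n+1)/2$ transfers}.

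Each transfer replaces an \emph{old edge} of $G$ with a \emph{new edge}, and it is direct if and only if neither is a storage edge. Since the pointers of tied slots are abandoned, we also have:
\begin{itemize}
\item[(B)] a slot never receives its final pointer and gives a pointer away by a direct transfer at the same stage. In particular, it is never involved in two direct transfers at the same stage.
\end{itemize}

\begin{lemma}\label{lem:chains}
We can abandon further pointers, so that the set $R_0$ of all abandoned pointers has size $O(n/k)$, and so that the remaining transfers of each stage form disjoint directed paths with at most $k$ slots. The number of these paths, over all stages, is $O(n/k)$.
\end{lemma}
\begin{proof}
At a given stage, each slot gives and receives at most one pointer, so the transfers form disjoint paths and cycles. The old and new edges of a cycle of $\ell$ transfers form a closed trail of length $2\ell$. This trail uses a storage edge by (B), so $\ell>k$ by (A). Any path or cycle of $\ell$ transfers can therefore be cut into paths with at most $k$ slots by abandoning at most $2\ell/k$ pointers. Abandoning a pointer can only shorten the paths of other stages.

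The first slot of a path gives a pointer and receives none. Either it is an unmatched falling slot, or the pointer it should have received is abandoned. An unmatched slot accounts for at most one path in this way, and an abandoned pointer for at most two.
\end{proof}

We regard these paths as chains. Their total length is at most $3n/2+O(n/k)$. The last slot of a chain holds an abandoned pointer before its stage, so performing the chain moves the tracked pointers exactly as scheduled.

By greedy colouring, we split the chains of each stage into at most $k6^{D+1}+1$ \emph{rounds}, so that slots from different chains of a round are at distance more than $D$ in $G$. Number the rounds $1,\ldots,K$, stage by stage; we have $K\leq n^{1/10}$. Let $\sigma_j$ be the product of $\sigma_c$ over the chains $c$ of round $j$, and set
\[
\gamma_0=\alpha,\qquad \gamma_j=\gamma_{j-1}\sigma_j\quad(1\leq j\leq K).
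\]
Every arc of $\gamma_j$ that does not enter $R_0$ is an edge of $G$, and every such arc of $\gamma_K$ is an arc of $\beta$.

\subsection{Scattering the chains}

For each round $j$, each slot $x$ of that round and each $\gamma\in\{\gamma_{j-1},\gamma_j\}$, consider the set $\{\gamma(x),\ldots,\gamma^D(x)\}$, whenever it has $D$ elements. There are $O(n)$ such sets. Select each element of $V$ independently with probability $(\log D)/D$. Each set is missed with probability at most $1/D$, and we add one element from each missed set. This standard argument~\cite{as} yields a set $R\supseteq R_0$ that meets all these sets, with
\begin{equation}\label{eq:R}
|R|=O\!\left(\frac nk+\frac{n\log D}{D}\right)=O\!\left(\frac{n\log\log n}{\log n}\right).
\end{equation}

The next lemma is the reason why we made $\tau$ monotone on runs.

\begin{lemma}\label{lem:anchor}
If rounds $1,\ldots,j$ include all stages before $\tau(z)$, then $\gamma_j$ has no directed path from $z+1$ to $z$ whose vertices all avoid $R$.
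\end{lemma}
\begin{proof}
If $\tau(y)<\tau(z)$, then either $\gamma_j(y)=y+1$, or both $\gamma_j(y)$ and $y+1$ are abandoned. Assume that the path exists. If $\tau$ increases on the run of $z$, then the path, read backwards, visits $z,z-1,\ldots$ until it reaches the first element of that run. If $\tau$ decreases, then the path, read forwards, visits $z+1,z+2,\ldots$ until it reaches the first element of the (cyclically) next run. Both of these elements belong to $R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cycles}
For all $j$, every cycle of $\gamma_j$ meets $R$.
\end{lemma}
\begin{proof}
Otherwise, take the least $j$ for which a cycle $C$ of $\gamma_j$ avoids $R$. Then $j\geq1$ and $C$ contains a slot of round $j$, so $C$ has fewer than $D$ elements by the choice of $R$. Its arcs are edges of $G$. None of them is a storage edge by (A), and they cannot all be initial edges, since $\alpha$ is a full cycle. So $C$ contains an arc $z\to z+1$ created at stage $\tau(z)$, and the rest of $C$ contradicts Lemma~\ref{lem:anchor}.
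\end{proof}

Deleting from $\gamma_j$ all arcs that enter $R$ therefore leaves a path system $P_j$, whose paths start at the elements of $R$.

\begin{lemma}\label{lem:scattered}
The chains of round $j$ are scattered over $P_{j-1}$.
\end{lemma}
\begin{proof}
Let $Q$ be a directed path of $P_{j-1}$, with at least one arc, that leads from one slot of the round to another and has no such slot in its interior. By the choice of $R$, it has fewer than $D$ arcs. Its ends therefore belong to the same chain $(x_1,\ldots,x_\ell)$; say that $Q$ leads from $x_i$ to $x_{i'}$. For $t<\ell$, let $p_t=\gamma_{j-1}(x_t)$ be the pointer moved by the $t$-th transfer of the chain. The old and new edges of that transfer join $p_t$ to $x_t$ and to $x_{t+1}$, respectively. No new edge lies on $Q$, and the only old edge that can lie on $Q$ is its first arc.

Assume first that $i'>i$. Remove the first arc of $Q$, and close the rest up with the walk $x_{i'},p_{i'-1},x_{i'-1},\ldots,x_{i+1},p_i$. We obtain a closed trail of length at most $D+2k\leq3D$, which uses no storage edge by (A). Hence $p_i=x_{i+1}+1$ is the final pointer of $x_{i+1}$, and transfers $i+1,\ldots,i'-1$ are direct. By (B), this forces $i'=i+1$. But then the rest of $Q$ leads from $x_{i+1}+1$ to $x_{i+1}$ and avoids $R$, while the current stage is $\tau(x_{i+1})$. This contradicts Lemma~\ref{lem:anchor}.

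So $i'<i$. Closing $Q$ up with the walk $x_{i'},p_{i'},x_{i'+1},\ldots,p_{i-1},x_i$ again gives a closed trail of length at most $3D$. By (A), transfers $i',\ldots,i-1$ are all direct, and by (B), we get $i'=i-1$. Finally, three slots of the round on one path would give two consecutive direct transfers, which (B) excludes.
\end{proof}

\subsection{Sorting the permutation}

We are now in a position to combine the schedule with Theorem~\ref{thm:scattered}. The idea is to shuffle the pointers in $R$ once, at the start, which puts the paths of every $P_j$ in random order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be a uniformly random permutation of $R$, extended by the identity to $V$. For each $j$, the permutation $\rho\gamma_j$ contains the arcs of $P_j$ and links its paths according to a uniformly random permutation of these paths. In particular, $\E\,\cyc(\rho\gamma_j)\leq1+\log(n+1)$.

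Number the paths of $P_j$. Write each cycle of that permutation with its least path first, and concatenate the cycles in decreasing order of their least paths. This is Foata's bijection between permutations and linear orders~\cite[Section 1.3]{stanley}. Closing the linear order into a cycle therefore gives a uniformly random completion $u_j$ of $P_j$, with $H(u_j,\rho\gamma_j)\leq\cyc(\rho\gamma_j)$.

Suppose that round $j$ has $m_j$ chains, of total length $h_j$. By Lemma~\ref{lem:scattered}, we can apply Theorem~\ref{thm:scattered} to these chains and $u_{j-1}$; let $u'$ be the full cycle it provides. Since $\rho\gamma_j=\rho\gamma_{j-1}\sigma_j$, Lemma~\ref{lem:hamming} gives
\[
d(u_{j-1},u_j)\leq d(u_{j-1},u')+H(u',u_{j-1}\sigma_j)+H(u_{j-1},\rho\gamma_{j-1})+H(\rho\gamma_j,u_j),
\]
and so $\E\,d(u_{j-1},u_j)\leq h_j/2+8m_j+O(\sqrt n)$.

Finally, $\alpha$ and $u_0$ are both completions of $P_0$, and $u_K$ and $\beta$ are both completions of $P_K$. Hence $d(\alpha,u_0)$ and $d(u_K,\beta)$ are at most $|R|$. Taking expectations in the triangle inequality, we obtain
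\[
\ptd(\pi)\leq 2|R|+\sum_{j=1}^K\left(\frac{h_j}{2}+8m_j+O(\sqrt n)\right)\leq\frac{3n}{4}+O\!\left(|R|+\frac nk+n^{3/5}\right).
\]
The result follows from~\eqref{eq:R}.
\end{proof}

\section{A tighter lower bound on the distance and the diameter}

Chitturi and Sudborough~\cite{cs} showed that segments of the form $y+1,y,y-1,\ldots$, which they call \emph{clans}, are obstacles to sorting: in their bound, each interior element of a clan costs an extra $1/6$ of an operation. We raise this cost to $1/4$ by counting the waste on slots and on pointers together.

\begin{definition}
Let $Y$ be the set of all $y\in\{1,\ldots,n\}$ such that $\alpha(y+1)=y$ and $\alpha(y)=y-1$, modulo $n+1$. We write $\rev(\pi)=|Y|$.
\end{definition}

\begin{theorem}\label{thm:lower}
For $n\geq4$, every permutation $\pi$ of $\{1,\ldots,n\}$ satisfies
\[
\ptd(\pi)\geq\frac{\bp(\pi)}2+\frac{\rev(\pi)}4.
\]
\end{theorem}
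\begin{proof}
Fix a legal sequence from $\alpha$ to $\beta$, whose touches occur at times $1,\ldots,T$, where $T=2\,\ptd(\pi)$. Each touch \emph{deposits} a pointer in a nonzero slot. For $1\leq v\leq n$, let $e(v)$ be the number of touches of slot $v$, minus one if $\alpha(v)\neq v+1$. Let $f(v)$ be the number of deposits of pointer $v$, minus one if $v\neq1$ and $\alpha(v-1)\neq v$. These numbers are nonnegative, and $f(v)$ is at least the number of deposits of $v$ in slots other than $v-1$. Both $\sum_ve(v)$ and $\sum_vf(v)$ are at most $T-\bp(\pi)$. Defining the \emph{weight} of $v$ as $e(v)+f(v)$, it suffices to show that the total weight is at least $|Y|$.

Let $y\in Y$ have weight $0$. Then slot $y$ is touched exactly once, say at time $t$, when it gives up pointer $y-1$ and receives $y+1$. We first rule out the two extreme values of $y$.

If $y=n$, then pointer $n$ starts in slot $0$ and is deposited only once. So slot $n-1$ is touched at time $1$ and never again. This creates the cycle $(n-1,n)$, so $t=2$ and slot $n$ ends up with $\alpha(n-1)$. Hence $\alpha(n-1)=0$, which forces $n=2$.

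If $y=1$, then pointer $1$ is never deposited, so slot $2$ is first touched at time $T$. The touch at time $t$ creates the cycle $(1,2)$, so $T=t+1$ and slot $2$ ends up with pointer $0$. This again forces $n=2$.

Thus $2\leq y\leq n-1$. Pointer $y$ is deposited only once. So if slot $y+1$ is first touched at time $s$, then slot $y-1$ is last touched at time $s+1$, and receives $y$. There are two cases.
\begin{enumerate}
\item[I.] If $t<s$, then the touch at time $t$ creates the cycle $(y,y+1)$, so $t$ is odd and $s=t+1$. After time $t+2$, the detached cycle is $(y,y+1,y-1)$, and only $y+1$ can be touched next. The touches at times $t,\ldots,t+3$ are therefore $y,\,y+1,\,y-1,\,y+1$. Note that slot $y+1$ is touched twice at even times, and that pointer $y-1$ is deposited in it at an even time.
\item[II.] If $t>s+1$, then the touch at time $s+1$ creates the cycle $(y-1,y)$, so $s+1$ is odd and $t=s+2$. Since slot $y$ receives $y+1$, this pointer was in slot $y-1$ after time $s-1$. The detached cycle was then $(y-1,y+1,y)$, and the slot touched at time $s-1$ can only be $y-1$. The touches at times $s-1,\ldots,s+2$ are therefore $y-1,\,y+1,\,y-1,\,y$. Note that slot $y-1$ is touched twice at odd times, and that pointer $y+1$ is deposited in it at an odd time.
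\end{enumerate}

We let $y$ \emph{charge} one of its neighbours. In both cases $y-1$ has positive weight, and we charge it if $y-1\notin Y$. Otherwise, $\alpha(y-1)=y-2$, which differs from $y+2$ since $n\geq4$. Consider the pointer that slot $y-1$ gives up at its first touch among the four above; the next touch deposits it in slot $y+1$.
\begin{enumerate}
\item[(a)] If this pointer is not $y+2$, then slot $y+1$ is touched again later, and we charge $y+1$. We have $e(y+1)\geq2$ in case I, and $e(y+1),f(y+1)\geq1$ in case II.
\item[(b)] If it is $y+2$, then slot $y-1$ was touched earlier, and we charge $y-1$. We have $e(y-1),f(y-1)\geq1$ in case I, and $e(y-1)\geq2$ in case II.
\end{enumerate}

An element that is charged once thus has weight at least $1$, and at least $2$ if it belongs to $Y$. Suppose that $v$ is charged twice. Then $v-1$ and $v+1$ belong to $Y$, and hence so does $v$. Consequently, $v-1$ falls under (a) and $v+1$ under (b). If they are both in case I or both in case II, then $e(v)\geq2$ and $f(v)\geq1$. If $v-1$ is in case I and $v+1$ in case II, then slot $v$ is touched twice at even times and twice at odd times, so $e(v)\geq3$. In the remaining case, pointer $v$ is deposited in a wrong slot at an odd time and at an even time, so $f(v)\geq2$ and $e(v)\geq1$. The weight of $v$ is therefore always at least $3$.

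If every element of $Y$ of weight $0$ takes one unit from the neighbour it charges, then all weights remain nonnegative and every element of $Y$ has weight at least $1$. This completes the proof.
\end{proof}

The bound is tight for the reverse permutation, as Dias and Meidanis' conjecture predicts.

\begin{corollary}
For all $n\geq4$, we have $\ptd(\langle n\ n-1\ \cdots\ 1\rangle)=\lceil3n/4\rceil$. In particular, $\PTD(n)\geq\lceil 3n/4\rceil$.
\end{corollary}
\begin{proof}
The reverse permutation has $\bp(\pi)=\rev(\pi)=n$, so Theorem~\ref{thm:lower} gives $\ptd(\pi)\geq3n/4$. Fortuna and Meidanis~\cite{fortuna} proved that its distance is at most $n-\lfloor n/4\rfloor=\lceil3n/4\rceil$.
\end{proof}

\section{Conclusions}

We showed that the prefix transposition diameter is $(3/4+o(1))n$, and we determined the distance of the reverse permutation exactly. Theorem~\ref{thm:main} also shows that the lower bound $\ptd(\pi)\geq\bp(\pi)/2$ is always within a factor $3/2+o(1)$ of the distance as $\bp(\pi)$ grows. Our upper bound is asymptotic: we did not optimise its constants, and it improves on the earlier ones only for very large $n$.

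Several questions remain. First, we have not proved that $\PTD(n)\leq\lceil3n/4\rceil$, which is all that is left of the conjecture of Dias and Meidanis. Our method is unlikely to give this, since it spends a few extra operations on every chain, and its chains are shorter than $\log n$. Can the error term be reduced to $O(1)$, or at least to $O(n^{1-\varepsilon})$? Second, the bound $3n/4$ is attained asymptotically for two different reasons, by the reverse permutation and by the $2$-permutations used by Labarre~\cite{labarre}. Describing all permutations whose distance is close to $3n/4$ would be a natural step towards the exact value. Finally, it would be interesting to know whether a similar schedule can improve the upper bound on the diameter for unrestricted transpositions.

\end{document}
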